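\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\setlist[enumerate]{label=(\alph*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RP}{\mathbf{RP}^1}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\LL}{\mathbf{\Lambda}}
\newcommand{\la}{{\bm\lambda}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\pair}{pair}

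\begin{document}

\title{The signed count of real simple rational functions as a mapping degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
El Hilany and Rau proved that a signed count of real simple rational functions with given ramification profiles is the same for all positions of the real branch points. We give a short proof of this theorem. The sign of a function is the sign of a Jacobian determinant, and the count is, up to a constant factor, the degree of a map. The proof uses neither dessins d'enfant nor the earlier theorem for polynomials. We also shorten the proofs of the accompanying theorems on (non-)vanishing and growth.
\end{abstract}

\section{Introduction}

A rational function of degree $d\ge2$ is \emph{simple} if it has a pole of order $d-1$ at infinity, and hence a single finite pole. If it is real and tends to $+\infty$ at $+\infty$, exactly one increasing affine change of variable brings it to the \emph{normalized} form
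\[
 \varphi(z)=\frac{\psi(z)}{z},\qquad \psi\in\R[z]\text{ monic of degree }d,\quad \psi(0)\neq0 .
\]
Such a function has $d$ finite critical points, counted with multiplicity. Accordingly, let $\LL=(\Lambda_1,\dots,\Lambda_k)$ be partitions of $d$ whose lengths $l_j=l(\Lambda_j)$ satisfy $\sum_j(d-l_j)=d$. For a tuple $b=(b_1,\dots,b_k)$ of distinct real numbers, let $\cS(b,\LL)$ be the set of normalized functions with ramification profile $\Lambda_j$ over $b_j$ for all $j$. Its size may depend on the order of the $b_j$ on the line. El Hilany and Rau \cite{ER17} found signs $\varepsilon(\varphi)$, recalled in Definition~\ref{def:sign}, which remove this dependence. Our main purpose is to reprove their result.

\begin{theorem}[Invariance theorem]\label{thm:inv}
The sum $S(\LL)=\sum_{\varphi\in\cS(b,\LL)}\varepsilon(\varphi)$ is the same for all tuples $b$ of distinct real numbers.
\end{theorem}

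Two further theorems of \cite{ER17} build on this one. The \emph{reduced} profile of a branch point lists the multiplicities of the critical points over it. Fix partitions $\la=(\lambda_1,\dots,\lambda_k)$. For $m\geq0$ put $d=m+\sum_j|\lambda_j|$, and let $S(\la,m)$ be the signed count for $k$ branch points with reduced profiles $\lambda_j$ and $m$ \emph{simple} branch points, that is, points with reduced profile $(1)$. It is zero if there are no such functions. Let $F^{\mathrm{odd}}_\la$ and $F^{\mathrm{even}}_\la$ be the sums of $S(\la,m)q^m/m!$ over those $m$ for which $d$ is odd and even, respectively. We write $\oo$ (resp.\ $\ee$) for the number of $j$ such that $\lambda_j$ has an odd (resp.\ even) part of odd multiplicity. We call $\la$ \emph{balanced} if no $\lambda_j$ has two different parts of the same parity which both have odd multiplicity.

\begin{theorem}[(Non-)Vanishing theorem]\label{thm:van}
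We have $F^{\mathrm{even}}_\la\ne0$ if and only if $\la$ is balanced, and $F^{\mathrm{odd}}_\la\ne0$ if and only if $\la$ is balanced and $\ee$ is even.
\end{theorem}

\begin{theorem}[Logarithmic growth]\label{thm:log}
If the series for a given parity of $d$ is non-zero, then $\ln|S(\la,m)|\sim m\ln m$ as $m\to\infty$ with $d$ of that parity.
\end{theorem}

It remains to specify the signs.

\begin{definition}\label{def:sign}
List the real points of $\varphi^{-1}(b_j)$ together with the pole $0$ from left to right, and let $\Sigma_j$ be the sequence of their ramification indices. The pole has index $1$. A \emph{disorder} is a pair of entries of which the larger comes first. We put $\varepsilon(\varphi)=1$ or $-1$ according as the total number of disorders in all the $\Sigma_j$ is even or odd.
\end{definition}

\begin{remark}
The proof of Theorem~\ref{thm:inv} in \cite{ER17}, which is the only one we know of, follows the treatment of polynomials by Itenberg and Zvonkine \cite{IZ18}. It encodes functions by dessins, reduces to two branch points by contracting edges, and matches the resulting plane graphs by a series of flips, rotations and cuts. It also uses the invariance results of \cite{IZ18} as an input. We replace all of this by one system of equations, a compactness lemma and a determinant computation.
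\end{remark}

The paper is arranged as follows. Sections~\ref{sec:eq} and~\ref{sec:inv} contain the complete proof of Theorem~\ref{thm:inv}. Sections~\ref{sec:shapes}--\ref{sec:nonvan} serve only to deduce Theorems~\ref{thm:van} and~\ref{thm:log}. There we borrow from \cite{IZ18,ER17} the use of dessins, the two sign-reversing involutions, the division into bases and chains, and the strategy of studying a leading coefficient and the nearest poles. What is new in that part is that we first ignore the constraint at the finite pole, and then separate the resulting error by the substitution $q\mapsto q+\pi\ii$. This avoids the differential equations for broken alternations and the three types of bases in \cite{ER17}.

Mapping degrees were used to bound numbers of real rational functions by Eremenko and Gabrielov \cite{EG02}, who prescribe critical points instead of critical values; see also \cite{LP19}. Product formulas for the Jacobian of the critical values of a polynomial appear in \cite{DM19}. Our equations are a variant of the differentiation trick of Atkin and Swinnerton-Dyer for computing Belyi maps (see \cite[Section~2]{SV13}), and our rescaling argument is the usual one for the Lyashko--Looijenga map \cite[Chapter~5]{LZ04}. For later work on real Hurwitz numbers related to these signed counts, see \cite{Ra18,Di25}.

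\section{Equations for simple rational functions}\label{sec:eq}

\subsection{Factorizations}

Fix $\LL$, and let $n_{j,e}$ be the number of parts of $\Lambda_j$ equal to $e$. Let $X$ be the affine space of tuples $x=(\psi,(Q_{j,e}))$ of real polynomials, where $\psi$ is monic of degree $d$, $Q_{j,e}$ is monic of degree $n_{j,e}$ for $2\le e\le d$, and $Q_{j,1}$ is arbitrary of degree at most $n_{j,1}$. Its dimension is
\[
 n=d+\sum_j(l_j+1)=k(d+1).
\]
The roots of $Q_{j,e}$ are meant to be the points of index $e$ over $b_j$. Put
\[
 P_j=\prod_e Q_{j,e}^{\,e},\qquad W_j=\prod_{e\ge2}Q_{j,e}^{\,e-1},\qquad W=\prod_jW_j .
\]
Then $W$ is monic of degree $d$. We use the operator $\theta P=zP'-P=z^2(P/z)'$. It multiplies $z^i$ by $i-1$, so its kernel is $\R z$ and $\theta P$ never has a linear term. Moreover,
\begin{equation}\label{eq:ord}
 \ord_a\theta P=\begin{cases}\ord_aP-1&\text{if }a\ne0\text{ and }\ord_aP\ge1,\\ \ord_aP&\text{if }a=0\text{ and }\ord_aP\ge2.\end{cases}
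\end{equation}
For any $b\in\R^k$, possibly with repeated entries, consider the equations
\begin{equation}\label{eq:main}
 P_j=\psi-b_jz\quad(j=1,\dots,k),\qquad\qquad\theta\psi=(d-1)W .
\end{equation}

\begin{lemma}\label{lem:sol}
\leavevmode
\begin{enumerate}
\item If $x$ solves \eqref{eq:main} and $W_j(a)=0$, then $b_j=\psi'(a)$.
\item If the $b_j$ are distinct, then $x\mapsto\psi/z$ is a bijection from the solutions of \eqref{eq:main} to $\cS(b,\LL)$. At each solution the $W_j$ are pairwise coprime, $W(0)\ne0$, and $\prod_eQ_{j,e}$ has simple roots for every $j$.
\item If $b$ stays in a bounded set, so do the solutions of \eqref{eq:main}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A root of $W_j$ is a multiple root of $P_j=\psi-b_jz$.

(b) The $W_j$ are pairwise coprime by (a). Let $a$ be a multiple root of $P_j$. Then $\psi'(a)=b_j$, so $W_i(a)\neq0$ for $i\ne j$. Since $\theta P_j=(d-1)W$, we get
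\[
 \ord_a\theta P_j=\ord_aW_j=\ord_aP_j-\ord_a\prod\nolimits_eQ_{j,e}<\ord_aP_j .
\]
By \eqref{eq:ord}, $a$ is non-zero and is a simple root of $\prod_eQ_{j,e}$. Thus this product has only simple roots, and $\psi(0)=-(d-1)W(0)\ne0$. Hence $\psi/z\in\cS(b,\LL)$, and $Q_{j,e}$ is the monic polynomial whose roots are the points of index $e$ over $b_j$. Conversely, given $\varphi\in\cS(b,\LL)$, this choice of the $Q_{j,e}$ solves \eqref{eq:main}, because $z^2\varphi'$ has leading term $(d-1)z^d$ and is divisible by $W$.

(c) At a solution all the $Q_{j,e}$ are monic, so it suffices to bound the largest modulus $s$ of their roots. Suppose that $s\to\infty$ along a sequence of solutions. Dividing the roots of $\psi$ and of all $Q_{j,e}$ by $s$ gives solutions for $s^{1-d}b$. A subsequence converges to a solution for $b=0$, in which $\psi=P_1=\dots=P_k$ has a root of modulus $1$. Every root of $W$ is now a multiple root of $\psi$. So \eqref{eq:ord} gives $\ord_aW\le\ord_a\psi$ for all $a$, with strict inequality at the root of modulus $1$. This contradicts $\deg W=\deg\psi$.
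\end{proof}

\subsection{A square system}

The last equation of \eqref{eq:main} keeps the solutions bounded when branch points collide, but it makes the system overdetermined. We now pass to a system with as many equations as unknowns. Put
\begin{gather*}
 G_j=P_j-\psi+b_jz,\qquad \tau_j=G_j'(0),\\
 E_0=\theta\psi-(d-1)W,\qquad E_j=\bigl(\theta P_j-(d-1)W\bigr)/W_j .
\end{gather*}
Here and below $1\le j\le k$. In terms of the polynomials $C_j=\prod_{e\ge2}Q_{j,e}$ and $K_j=C_jW_j'/W_j$ we have $P_j=Q_{j,1}C_jW_j$, and therefore
\begin{equation}\label{eq:Ej}
 E_j=\theta(Q_{j,1}C_j)+zQ_{j,1}K_j-(d-1)\prod_{i\ne j}W_i .
\end{equation}
Thus $E=(E_0,\dots,E_k)$ is a polynomial map from $X$ to the $n$-dimensional space
\[
 Y=\{(y_0,\dots,y_k)\in\R[z]^{k+1}:\ \deg y_0<d,\ \deg y_j\le l_j\}.
\]
The identity
\begin{equation}\label{eq:EG}
 W_jE_j-E_0=\theta G_j
\end{equation}
shows that \eqref{eq:main} is equivalent to $E=0$ and $\tau_1=\dots=\tau_k=0$.

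The surplus equations are among the constant and linear coefficients of $E$. To remove them, we record the ratios $W_j'(0)/W_j(0)$, which may become infinite, by angles $t\in(\R/2\pi\Z)^k$. Let $\omega_j=\cos t_j+z\sin t_j$, and let
\[
 h(t)=\sum_j\sin t_j\prod_{i\ne j}\cos t_i
\]
be the linear coefficient of $\omega_1\cdots\omega_k$. Let $H$ be the set of $t$ such that $h(t)=0$ and at most two of the $\cos t_j$ vanish.

The vector field $\xi=\sum_j\partial/\partial t_j$ satisfies $\xi h\ne0$ on $H$. Indeed, if no cosine vanishes, then $h=\prod_i\cos t_i\cdot\sum_j\tan t_j$ and $\xi(\sum_j\tan t_j)>0$. Otherwise $h=0$ forces two cosines to vanish, say the first two, and then $\xi h=-2\sin t_1\sin t_2\prod_{i>2}\cos t_i$. So $H$ is a smooth manifold of dimension $k-1$, and we orient it by the transverse field $\xi$.

\begin{definition}
For $b\in\R^k$, let $\Phi_b\colon X\times H\to\R^{n+k-1}$ be the map with the following components.
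\begin{enumerate}[label=(\Roman*)]
\item The $\tau_j$, the value $E_0(0)$, and the coefficients of $z^2,z^3,\dots$ in $E_0,\dots,E_k$.
\item The functions $E_j(0)\cos t_j-E_j'(0)\sin t_j$.
\item The functions $C_j(0)\sin t_j-K_j(0)\cos t_j$.
\end{enumerate}
The three groups have $n-k-1$, $k$ and $k$ members, so source and target have equal dimension.
\end{definition}

\begin{lemma}\label{lem:zeros}
\leavevmode
\begin{enumerate}
\item If the $b_j$ are distinct, then $(x,t)\mapsto\psi/z$ is a $2^k$-to-one map from the zeros of $\Phi_b$ onto $\cS(b,\LL)$.
\item Let $B\subset\R^k$ be a compact set in which no point has three equal coordinates. Then $\{(b,x,t)\in B\times X\times H:\Phi_b(x,t)=0\}$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be any point of the torus, and suppose that $h$ and (I)--(III) vanish at $(x,t)$. We show that $x$ solves \eqref{eq:main}. Compute modulo $z^2$. By (III), $C_j(0)+K_j(0)z$ is a real multiple of $\omega_j$. So is $W_j$, since $W_j$ and $W_j'$ are the products of $C_j$ and $K_j$ with the polynomial $W_j/C_j$. As $h(t)=0$, neither $W$ nor $\omega_j\prod_{i\ne j}W_i$ has a linear term. In particular $E_0'(0)=0$.

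The first two summands of \eqref{eq:Ej} add up to $-Q_{j,1}(0)\bigl(C_j(0)-K_j(0)z\bigr)$. This is a multiple of $\cos t_j-z\sin t_j$, so its product with $\omega_j$ has no linear term either. Hence $\omega_jE_j$ has no linear term, that is,
\[
 E_j(0)\sin t_j+E_j'(0)\cos t_j=0 .
\]
With (II) this gives $E_j(0)=E_j'(0)=0$. With (I) we obtain $E=0$ and all $\tau_j=0$, as claimed.

(a) At a solution of \eqref{eq:main}, (I) and (II) vanish for every $t$. Since $C_j(0)\ne0$, the equations (III) read $\tan t_j=W_j'(0)/W_j(0)$. They have $2^k$ solutions, and these lie in $H$ because $\sum_j\tan t_j=W'(0)/W(0)=0$. Now apply Lemma~\ref{lem:sol}(b).

(b) The common zeros of $h$ and (I)--(III) in $B\times X\times(\R/2\pi\Z)^k$ form a compact set by Lemma~\ref{lem:sol}(c). If $\cos t_j=0$ at such a zero, then $C_j(0)=0$ by (III), and so $b_j=\psi'(0)$ by Lemma~\ref{lem:sol}(a). This happens for at most two $j$, so $t\in H$.
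\end{proof}

\section{Invariance theorem}\label{sec:inv}

Fix a tuple $b$ with distinct entries and a zero $(x,t)$ of $\Phi_b$, and let $\varphi=\psi/z$. We identify polynomials with their coefficient vectors, and order all variables and equations once and for all. For non-zero real numbers, $A\approx A'$ means that the sign of $A/A'$ depends only on $\LL$.

A tangent vector $\dot x$ to $X$ at $x$ changes $P_j$ by $\dot P_j=W_jT_j(\dot x)$, where
\[
 T_j(\dot x)=\sum_e e\,\dot Q_{j,e}\prod_{e'\ne e}Q_{j,e'} .
\]
Let $T$ be the linear map $\dot x\mapsto(\dot\psi,T_1(\dot x),\dots,T_k(\dot x))\in Y$.

\begin{lemma}\label{lem:res}
We have $\varepsilon(\varphi)\approx\det T\cdot\prod_jC_j(0)$.
\end{lemma}

\begin{proof}
Up to the positive factors $e$, the block $T_j$ is the differential of the multiplication $(Q_{j,e})_e\mapsto\prod_eQ_{j,e}$. Only the top coefficient of $Q_{j,1}$ affects the top coefficient of the product, and it contributes a factor $1$ to the determinant. So we may restrict to monic factors. For two monic factors the differential is the Sylvester matrix. By induction and multiplicativity of the resultant,
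\[
 \det T\approx\prod_j\prod_{e'>e}\Res(Q_{j,e'},Q_{j,e})=\prod_j\prod_{(a',a)}(a'-a),
\]
where $(a',a)$ runs through the pairs in $\varphi^{-1}(b_j)$ in which $a'$ has larger index than $a$. Likewise $C_j(0)\approx\prod(a'-0)$, where $a'$ runs through the points of $\varphi^{-1}(b_j)$ of larger index than the pole. In these products, the factors involving a non-real point come in conjugate pairs. A factor involving two real points is negative exactly if they form a disorder of $\Sigma_j$.
\end{proof}

\begin{proposition}\label{prop:jac}
The Jacobian determinant of $\Phi_b$ at $(x,t)$ is non-zero, and $\Jac\Phi_b\approx\varepsilon(\varphi)$.
\end{proposition}

\begin{proof}
We repeatedly use one rule: if a square system vanishes at a point and is multiplied by a matrix $A$ of smooth functions, then its Jacobian at that point is multiplied by $\det A$.

\emph{Step 1.} Consider the linear map
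\[
 M\colon Y\to(\R[z]_{\le d})^k,\qquad y\mapsto(W_jy_j-y_0)_j ,
\]
between spaces of dimension $n$. If $My=0$, then the coprime polynomials $W_j$ all divide $y_0$, so $W$ divides $y_0$ and $y=0$. Hence $M$ is invertible at and near $x$. The differential of $G=(G_j)_j$ at $x$ is $MT$. Let $\hat\theta$ be the automorphism of $\R[z]_{\le d}$ which fixes $z$ and agrees with $\theta$ on the other monomials. The system $L=(L_0,\dots,L_k)=M^{-1}(\hat\theta G_j)_j$ then has
\[
 \Jac L=(\det\hat\theta)^k\det T\approx\det T .
\]
By \eqref{eq:EG}, $L=E+M^{-1}(\tau_1z,\dots,\tau_kz)$.

\emph{Step 2.} The linear coefficient of $W_jL_j-L_0=\hat\theta G_j$ is
\[
 W_j(0)L_j'(0)+W_j'(0)L_j(0)-L_0'(0)=\tau_j .
\]
So replacing the components $L_1'(0),\dots,L_k'(0)$ by $\tau_1,\dots,\tau_k$ multiplies the Jacobian by $W(0)$. The other components of $L$ agree with those of $E$ modulo the $\tau_j$, and we replace them by the latter without changing the Jacobian. One of them is
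\[
 E_0'(0)=-(d-1)W(0)\,\sigma,\qquad\text{where }\sigma=\sum_j\sigma_j,\quad\sigma_j=\frac{W_j'(0)}{W_j(0)}=\frac{K_j(0)}{C_j(0)} .
\]
Replacing it by $\sigma$ removes the factor $W(0)$ again. The system now consists of (I), the $E_j(0)$ and $\sigma$.

The linear coefficient of \eqref{eq:EG} gives $E_j'(0)\equiv-\sigma_jE_j(0)$ modulo $\sigma$. Hence $E_j(0)-\sigma_jE_j'(0)\equiv(1+\sigma_j^2)E_j(0)$, and the system
\[
 \text{(I)},\qquad E_j(0)-\sigma_jE_j'(0),\qquad\textstyle\sum_j\sigma_j
\]
on $X$ still has Jacobian $\approx\det T$.

\emph{Step 3.} Near $t$, the functions $u_j=\tan t_j$ are positively oriented coordinates on the torus. Adjoining the variables $u_j$ and the components $u_j-\sigma_j$ does not change the Jacobian, and neither does writing $u_j$ for $\sigma_j$ in the other components. Next multiply $E_j(0)-u_jE_j'(0)$ by $\cos t_j$, and $u_j-\sigma_j$ by $C_j(0)\cos t_j$. The result is the system (I), (II), (III), $\sum_ju_j$. By Lemma~\ref{lem:res}, its Jacobian is
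\[
 \approx\det T\cdot\prod_jC_j(0)\cos^2t_j\approx\varepsilon(\varphi).
\]
Finally, $\sum_ju_j$ is a local equation of $H$ which increases along $\xi$. So this Jacobian is $\approx\Jac\Phi_b$.
\end{proof}

We recall the homotopy invariance of the degree. Let $N$ be an oriented manifold without boundary, and let $\Psi\colon[0,1]\times N\to\R^{\dim N}$ be smooth with compact zero set. If $0$ is a regular value of $\Psi_0$ and $\Psi_1$, then the sum of the signs of the Jacobian over the zeros is the same for both maps. Indeed, in a relatively compact neighbourhood of $\Psi^{-1}(0)$, the preimage of a small regular value is a compact oriented curve, and the difference of the two sums is the signed count of its boundary points (cf.\ \cite[\S5]{Mi65}).

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
The points of $\R^k$ with three equal coordinates form finitely many subspaces of codimension two. So any two tuples of distinct numbers are joined by a smooth path avoiding them. By Lemma~\ref{lem:zeros}(b), the maps $\Phi_b$ along the path form a homotopy with compact zero set. By Lemma~\ref{lem:zeros}(a) and Proposition~\ref{prop:jac}, the degree at either end is $\pm2^k\sum_{\varphi\in\cS(b,\LL)}\varepsilon(\varphi)$, with a sign depending only on $\LL$.
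\end{proof}

\section{Shapes and dessins d'enfant}\label{sec:shapes}

We turn to Theorems~\ref{thm:van} and~\ref{thm:log}. Fix $\la$, $m$ and distinct real numbers $b_1,\dots,b_{k+m}$, and put $\lambda_j=(1)$ for $j>k$. We sort the functions counted by $S(\la,m)$ according to their graphs over $\R$.

\begin{definition}
A \emph{shape} is a continuous, piecewise strictly monotone function $\gamma\colon\R\setminus\{0\}\to\R$ with finitely many \emph{marked} points, each carrying an index $e\ge2$, subject to the following conditions.
\begin{enumerate}
\item We have $\gamma(+\infty)=+\infty$ and $\gamma(-\infty)=(-1)^{d-1}\infty$. The one-sided limits at $0$ are $+\infty$ and $-\infty$, in some order.
\item The local extrema are exactly the marked points of even index.
\item All marked points lie over branch points. The numbers $e-1$ for those over $b_j$ form a partition $\mu_j$ such that $\lambda_j=\mu_j\cup\nu_j\cup\nu_j$ for some partition $\nu_j$.
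\end{enumerate}
Shapes are taken up to increasing homeomorphisms of $\R$ fixing $0$. The marked points cut $\R$ into closed \emph{segments}. Let $I$ be the one containing $0$. The shape is \emph{admissible} if $I$ is bounded and $\gamma$ is injective on it, or equivalently, if $\gamma$ omits a real value on $I$.
\end{definition}

We give index $1$ to all other points, so that Definition~\ref{def:sign} yields a sign $\varepsilon(\gamma)$. Let $\rho_j$ be the sum of the indices in $\gamma^{-1}(b_j)$, and put
\[
 d_0=\sum_j|\mu_j|=d-2\sum_j|\nu_j|,\qquad a_j=(d_0-\rho_j)/2 .
\]
Note that $\nu_j$ is empty for $j>k$.

\begin{proposition}\label{prop:count}
For each $\nu=(\nu_1,\dots,\nu_k)$ there is a polynomial $N_\nu$, independent of $m$, such that every admissible shape with these $\nu_j$ belongs to exactly $N_\nu(a_1,\dots,a_k)$ of the functions counted. Its part of highest degree is a positive multiple of $\prod_ja_j^{l(\nu_j)}$. Inadmissible shapes do not occur.
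\end{proposition}

\begin{proof}
By a \emph{dessin} we mean a finite graph in the closed upper half-sphere, containing $\RP$, with a continuous map to $\RP$ which is a homeomorphism on the boundary of each face. Each of our functions $\varphi$ has a dessin $\Gamma$, the upper half of $\varphi^{-1}(\RP)$. Conversely, given a dessin, map each face onto a half-plane preserving orientation, reflect, and pull back the complex structure. This yields a real rational function, unique up to a real change of coordinate preserving the upper half-plane. So we may count dessins up to homeomorphism. We orient edges in the direction of growth. Incoming and outgoing edges then alternate around each vertex.

Each face of $\Gamma$ has exactly one pole on its boundary, so the face $\Delta$ at $0$ is the only bounded one. As $I\subset\partial\Delta$, the shape $\gamma$ of $\varphi$ is admissible. Moreover, $\partial\Delta$ is the only cycle of $\Gamma\setminus\{\infty\}$, and this graph is connected, since no face boundary is disconnected by removing $\infty$. Hence $\partial\Delta$ consists of $I$ and an arc $\beta$ meeting $\R$ only at its ends, and the rest of $\Gamma\setminus\{\infty\}$ consists of trees growing from $\R\cup\beta$.

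Enter such a tree along an edge, and take the leftmost continuation at every vertex. By alternation, this gives a \emph{ray}, that is, a path to $\infty$ on which the values are monotone. The \emph{core} of $\Gamma$ consists of $\RP$, $\beta$ and the rays starting at real vertices. It is determined by $\gamma$: from a marked point of index $e$ there issue $e-1$ rays of alternating orientation, except that at the two ends of $I$ the ray nearest to $I$ is replaced by $\beta$.

For every admissible $\gamma$ this description produces a dessin, with $\beta$ taking the values omitted on $I$, because each face boundary is coherently oriented and passes through a pole once. The core has $d_0-2$ rays and $d_0$ faces. So it belongs to a function of degree $d_0$, and has $a_j$ non-real points over $b_j$.

Call a non-real two-valent point over $b_j$ a \emph{site} of level $j$. To \emph{graft} a vertex of index $e$ at a site, attach $2e-2$ new rays of alternating orientation, on the right of the ray through the site or on the outer side of $\beta$. The result is again a dessin. The site is used up, and $e-1$ sites of every other level are created, since half of the new rays go up and half go down. Following leftmost continuations shows that $\Gamma$ arises from its core by a unique system of grafts, with one graft of level $j$ and index $e$ for each part $e-1$ of $\nu_j$.

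To count these systems, label the parts of the $\nu_j$. First choose which grafts sit on the core, say $r_j$ of level $j$, and how the others sit on newly created sites. These choices do not depend on $\gamma$ or $m$. Then choose the sites on the core, in $\prod_ja_j(a_j-1)\cdots(a_j-r_j+1)$ ways. The total is a polynomial whose top part $\prod_ja_j^{l(\nu_j)}$ comes from placing all grafts on the core. Dividing by the number of permutations of equal parts within the $\nu_j$ gives $N_\nu$.
\end{proof}

\section{Vanishing statements}

\begin{proposition}\label{prop:van}
If $\la$ is not balanced, or if $d$ and $\ee$ are both odd, then $S(\la,m)=0$.
\end{proposition}

\begin{proof}
Suppose that $\la$ is not balanced. Then there are a level $j$ and indices $e<e'$ of equal parity such that, in every shape, the numbers $r$ and $r'$ of marked points over $b_j$ with these indices are odd. Reverse the order of the indices on these $r+r'$ points. This is an involution on admissible shapes which preserves $\nu$ and the $a_i$.

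The number of disorders among these points changes by $rr'\equiv1$ modulo $2$. Another entry of $\Sigma_j$ is affected only if its value lies between $e$ and $e'$. It then forms disorders with the entries $e'$ before it and the entries $e$ after it. Modulo $2$, their number is $r$ plus the number of entries $e$ or $e'$ before it, which is unchanged. So the involution reverses the sign, and $S(\la,m)=0$ by Proposition~\ref{prop:count}.

Now let $\la$ be balanced and $d$ odd. The involution $\varphi(z)\mapsto\varphi(-z)$ preserves normalization and reverses each $\Sigma_j$. Modulo $2$, this changes the number of disorders of $\Sigma_j$ by the number of pairs of unequal entries, hence by $\binom s2$, where $s$ is the number of values of odd multiplicity in $\Sigma_j$. At most one of these values is even. The sum of $\Sigma_j$ is congruent to $d+1$, so an even number of them are odd: two if $\lambda_j$ has an even part of odd multiplicity, and none otherwise. Thus $\binom s2$ is odd for exactly $\ee$ levels, and the involution multiplies the sign by $(-1)^\ee$.
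\end{proof}

\section{Non-vanishing statements}\label{sec:nonvan}

We first write the sign of a shape without reference to the pole. Let $\max(\gamma)$ be the number of local maxima, and let $\dec(\gamma)$ be the number of marked points of odd index at which $\gamma$ decreases. Among the pairs $x<y$ of marked points with $\gamma(x)=\gamma(y)$, count those in which $x$ has the larger index, count those in which $y$ has odd index, and let $\pair(\gamma)$ be the sum of the two counts. Then
\begin{equation}\label{eq:sign}
 \varepsilon(\gamma)=(-1)^{\max(\gamma)+\dec(\gamma)+\pair(\gamma)} .
\end{equation}
Indeed, $\gamma-b_j$ changes sign exactly at the odd entries of $\Sigma_j$, and is positive near $+\infty$. So a marked point is followed by an odd number of odd entries if and only if $\gamma$ decreases just after it. Subtracting the marked entries among these gives the parity of the number of its disorders with entries $1$, and \eqref{eq:sign} follows.

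Fix the parity of $d$, put $\eta=(-1)^d$, and let $F$ be the corresponding series. Give every shape the weight $\varepsilon(\gamma)N_\nu(a_1,\dots,a_k)\,q^m/m!$. By Proposition~\ref{prop:count},
\[
 F=F^{\mathrm{all}}-F^{\mathrm{inad}},
\]
where the two terms are the total weights of all shapes and of the inadmissible shapes. By Theorem~\ref{thm:inv}, we may take $b_1,\dots,b_k$ fixed and positive, and the $m$ simple branch points negative.

Let $f=\tanh q$, $g=1/\cosh q$ and $D=q\frac{d}{dq}$. Let $\cR_{\pm1}$ be the space of those polynomials $U$ in $f$ and $g$ which satisfy $U(q+\pi\ii)=\pm U(q)$. Both spaces are stable under differentiation, and $f\in\cR_1$, $g\in\cR_{-1}$. Let $\cc$ be the largest possible value of $\sum_jl(\nu_j)$. It is attained exactly when no $\mu_j$ has a repeated part.

\begin{lemma}\label{lem:all}
We have $F^{\mathrm{all}}=\sum_{i=0}^{\cc}q^iU_i$ with $U_i\in\cR_\eta$. If $\la$ is balanced, then $U_\cc$ is a non-zero constant times the $\oo$-th derivative of
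\[
 Z=\begin{cases}(1+(-1)^\ee)fg&\text{for $d$ odd},\\ 2^\ee g^2-0^\ee f^2&\text{for $d$ even},\end{cases}\qquad\text{where }0^0=1 .
\]
\end{lemma}

\begin{proof}
The \emph{base} $B$ of a shape is its part where $\gamma\ge0$, together with the position of the pole. The \emph{chains} are the components of $\{\gamma<0\}$. As $m$ varies, only finitely many bases occur. A shape with given base is obtained by distributing the $m$ simple branch points among the chains, and ordering them in each chain as an alternating sequence of extreme values.

By Andr\'e's theorem \cite{An81}, the exponential generating series of alternating permutations is $\tan q+\sec q$. Counting each maximum with a factor $-1$, a chain therefore contributes $f$, $g$ or $-f$, according as $\gamma$ tends to $-\infty$ at none, one or both of its ends. In total there is one such end for $d$ odd, and there are two for $d$ even. The remaining contributions to \eqref{eq:sign} depend only on $B$. Hence the sum $U_B$ of $\varepsilon(\gamma)q^m/m!$ over the shapes with base $B$ lies in $\cR_\eta$.

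The base determines $\nu$ and the differences $a_j-m/2$ for $j\le k$. So $N_\nu=p_B(m)$ for a polynomial $p_B$ of degree $\sum_jl(\nu_j)$, whose leading coefficient depends only on $\nu$. Thus $F^{\mathrm{all}}=\sum_Bp_B(D)U_B$ has the stated form. Up to a positive factor, $U_\cc$ is the $\cc$-th derivative of the sum $V$ of $\varepsilon(\gamma)q^m/m!$ over the shapes in which no $\mu_j$ has a repeated part. It remains to compute $V$. We show that $V=\pm Z^{(\oo)}$, so that $U_\cc$ is a non-zero multiple of $Z^{(\oo+\cc)}$.

If $\la$ is balanced, each level of such a shape carries at most one extremum and at most one marked point of odd index. A level carrying both contributes an odd number to $\pair(\gamma)$ exactly if the odd index is the larger one, whichever point comes first. So $\pair(\gamma)$ has constant parity.

Erase the $\ee$ marks of odd index. What remains is a function with $m+\oo$ extrema on distinct prescribed levels. Each erased mark can be put back, independently of the others, at any point where the graph crosses its level. Summing $(-1)^{\dec(\gamma)}$ over these choices gives $\delta^\ee$, where $\delta$ is the number of upward minus downward crossings of a level. The two half-lines contribute factors $f$, $g$ or $-f$ by the same rule as chains:
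\[
\begin{array}{c|cc}
 &\gamma\text{ increasing near }0&\gamma\text{ decreasing near }0\\\hline
 d\text{ odd}& f\cdot g,\quad\delta=1& g\cdot f,\quad\delta=-1\\
 d\text{ even}& g\cdot g,\quad\delta=2& -f\cdot f,\quad\delta=0
\end{array}
\]
So $Z$ is the exponential series of these functions by number of extrema. Shifting this number by $\oo$ gives $V=\pm Z^{(\oo)}$.
\end{proof}

To be precise, the derivative in Lemma~\ref{lem:all} is taken of $Z^{(\cc)}$: what the proof establishes, and what we use below, is
\begin{equation}\label{eq:top}
 U_\cc=\kappa\,Z^{(\oo+\cc)}\qquad\text{with a constant }\kappa\neq0 .
\end{equation}

\begin{lemma}\label{lem:inad}
The series $F^{\mathrm{inad}}$ is a polynomial in $q$ with coefficients in $\cR_{-\eta}$.
\end{lemma}

\begin{proof}
On $I$, an inadmissible shape makes at least one full turn around $\RP$. Remove this turn: replace $\gamma|_I$ by a strictly monotone or constant function without pole which has the same limits at the ends. The resulting marked function $\tilde\gamma$ and its segment $I$ determine $\gamma$. Conversely, a turn can be inserted in any segment. The constant case occurs only if both ends of $I$ lie on the same level, which is then positive.

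Group the pairs $(\tilde\gamma,I)$ by the base of $\tilde\gamma$ and the intersection of $I$ with this base. There are finitely many groups. Each determines $\nu$, the $\rho_j$ for $j\le k$, and all contributions to \eqref{eq:sign} except those of the maxima in chains. The chains can be filled as before.

If $I$ meets the base, it is determined by the filling. Otherwise it is any of the segments on which $\tilde\gamma<0$. Each negative extremum is the right end of one such segment, unless it is the first in a bounded chain. So there are $m-s$ choices, where $s$ is the number of bounded chains. In either case the group contributes $p(D)U$, where $p$ is a polynomial and $U$ is the product of the factors of the chains. Since $\tilde\gamma$ has one end at $-\infty$ fewer than $\gamma$, we have $U\in\cR_{-\eta}$.
\end{proof}

\begin{example}
If all branch points are simple, then $N_\nu=1$ and $\tilde\gamma$ has $m+1$ segments. Hence
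\[
 F^{\mathrm{odd}}_\emptyset=2fg-(D+1)f,\qquad F^{\mathrm{even}}_\emptyset=g^2-f^2-(D+1)g .
\]
These agree with the series of broken alternations computed in \cite[Section~6]{ER17}.
\end{example}

\begin{proof}[Proof of Theorems~\ref{thm:van} and~\ref{thm:log}]
By Proposition~\ref{prop:van}, we may assume that $\la$ is balanced, and that $\ee$ is even if $d$ is odd. Then $Z$ is $2fg$, $2^\ee g^2$ or $2g^2-1$. So $Z$ has poles, and by \eqref{eq:top} so does $U_\cc$.

The two lemmas give $F=\sum_{i=0}^rq^iF_i$ for some $r\ge\cc$, with $2\pi\ii$-periodic meromorphic functions $F_i$ such that
\[
 F_\cc(q)+\eta F_\cc(q+\pi\ii)=2U_\cc(q).
\]
If $F$ were entire, so would be $\sum_i(q+2\pi\ii j)^iF_i(q)$ for $j=0,\dots,r$. The Vandermonde determinant of this system is a non-zero constant, so every $F_i$ would be entire, and hence $U_\cc$ as well. Therefore $F$ has a pole. In particular $F\ne0$, which proves Theorem~\ref{thm:van}.

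The function $F$ is even or odd, and its poles lie in $\pi\ii(\Z+\frac12)$. Let $\pm\ii R$ be those nearest to the origin, and let $s$ be their order. Their principal parts contribute equally to the Taylor coefficients of the relevant parity, and the rest of $F$ is holomorphic in a larger disc. Hence $|S(\la,m)|/m!\sim C\,m^{s-1}R^{-m}$ for some $C>0$, and Stirling's formula gives Theorem~\ref{thm:log}.
\end{proof}

\end{document}
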